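\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\rng}{\mathsf{r}}
\newcommand{\Cc}{\mathcal{C}_\mathsf{c}}
\newcommand{\Cr}{\mathcal{C}_\mathsf{r}}
\newcommand{\Sr}{\mathcal{S}_\mathsf{r}}
\newcommand{\Dr}{\mathcal{D}_\mathsf{r}}
\newcommand{\Zr}{\mathcal{Z}_\mathsf{r}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Spec}{\mathsf{Sp}}

\title[Duality via the Bidual]{Dauns-Hofmann-Kumjian-Renault Duality\\ via the Bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fell bundle, \'etale groupoid, structured C*-algebra, Weyl groupoid, bidual}

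\begin{document}

\begin{abstract}
We give a short proof of Bice's adjunction between sum-structured C*-algebras and corical Fell bundles, including the resulting equivalence of categories. The fibres of the Weyl bundle are realised as subspaces of the bidual, and these subspaces are themselves the arrows of the Weyl groupoid.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Historical Background}

Dauns and Hofmann \cite{DH} decomposed a C*-algebra over the spectrum of a central subalgebra. Kumjian \cite{K86} and Renault \cite{R} started from a maximal commutative subalgebra instead, and obtained a line bundle over an \'etale groupoid. Bice \cite{B21} found a common generalisation which also accounts for morphisms. His main theorem \cite[\S12]{B21} is an adjunction between \emph{sum-structured C*-algebras} and \emph{corical Fell bundles}, which becomes an equivalence on the \emph{faithfully structured} algebras. It needs no separability and no restriction on isotropy.

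The arrows of Bice's groupoid are ultrafilters for a domination relation, and the fibres are quotients by seminorms attached to those ultrafilters. This requires a substantial order theory, part of it imported from his earlier papers on semigroups and rings. Bice, Clark, Lin and McCormick \cite{BCLM} later treated the representation theorem for line bundles, again with ultrafilters. Morphisms of Cartan pairs were described geometrically by Li \cite{L} and Taylor \cite{T}, the latter obtaining an equivalence of categories in that setting. In another direction, Exel \cite{E} and Kwa\'sniewski and Meyer \cite{KM20} described non-commutative Cartan subalgebras by Fell bundles over inverse semigroups, which Buss and Exel \cite{BE} and Buss and Meyer \cite{BM} related to Fell bundles over groupoids. We know of no second proof of the full theorem of \cite{B21}, and our purpose is to give a short one.

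\subsection*{Motivation}

The groupoid underlying a matrix algebra can be seen inside the algebra. Its arrows are the lines $\mathbb{C}e_{ij}$, multiplied as sets, and each line is the fibre over itself. In a general structured C*-algebra $(A,S,Z,\Phi)$ the diagonal matrix units are missing, but they reappear in $A^{**}$ as the support projections $p_x$ of the characters $x$ of $Z$. With $D=\Phi[A]$, our arrows are the non-zero subspaces
\[nDp_x\subseteq A^{**},\qquad\text{where }n\in S\text{ and }n^*n,nn^*\in Z.\]
Again they multiply as sets and each is the fibre over itself. The algebraic and norm axioms of a Fell bundle are thus inherited from $A^{**}$. Both the topology and the representation of $A$ come from one observation, namely that $\Phi(n)p_x$ is always either $np_x$ or $0$.

Two further economies are possible. First, a faithful expectation detects the norm of a positive element from its powers. This bounds both the Weyl representation and the homomorphisms induced by bundle morphisms, replacing the Hilbert module estimates of \cite[\S4 and \S11]{B21}. Second, we prove a universal property, so functoriality of the Weyl bundle, naturality and the zigzag identities need no separate verification. The interpolation, predomain, trapping and norm-attainment results of \cite[\S\S6--9]{B21} are replaced by a single polar decomposition.

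Several ingredients have precedents. The action of normalisers on characters and formula \eqref{Hat} go back to \cite{K86,R}. Donsig and Pitts \cite{DP} described Kumjian's twist by joint eigenvectors for the diagonal, working in the dual, and used the maps $a\mapsto n\Phi(n^*a)$. Multiplying closed bimodules as sets is the idea behind \cite{E}, and biduals are used for Fell bundles over inverse semigroups in \cite{BEM}. Lemma \ref{Polar} is a variant of the calculation behind $1$-interpolation in \cite[\S6]{B21}. The descriptions of domination, compatibility and ultrafilters for sections follow \cite{B21,BC}, and Lemma \ref{Moments} is folklore. All of these are proved here. Beyond textbook C*-algebra and category theory, we import only the four standard facts listed in \S\ref{FellPrelim}.

\subsection*{Outline}

Part \ref{FellPart} recalls Fell bundles and shows that their morphisms act on reduced C*-algebras. Structured C*-algebras are defined in \S\ref{StructPrelim}, and those coming from bundles are examined in \S\ref{DomSection}. We construct the Weyl bundle in \S\ref{BundleSection} and the Weyl representation in \S\ref{RepSection}. The duality is Theorem \ref{Main}. Finally \S\ref{UltraSection}, on which the duality does not depend, checks that our adjunction agrees with the explicit ultrafilter formulas of \cite{B21}.

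\part{Fell Bundles}\label{FellPart}

\section{Preliminaries}\label{FellPrelim}

Base groupoids $\Gamma$ are locally compact, Hausdorff and \'etale, with source $\src$, range $\rng$ and unit space $\Gamma^0$. A \emph{slice} is a subset on which $\src$ and $\rng$ are injective. We write $Y\Subset O$ if $\cl(Y)$ is a compact subset of $O$. Norms on Banach bundles are only assumed upper semicontinuous, and $\supp(a)=\{\gamma:a(\gamma)\neq0\}$, without closure. If $a$ is a continuous section of a Banach bundle $\rho$ passing through $b$, the bundle axioms give
\[\tag{Convergence}\label{Conv}b_i\rightarrow b\quad\Leftrightarrow\quad\rho(b_i)\rightarrow\rho(b)\ \text{ and }\ \|b_i-a(\rho(b_i))\|\rightarrow0.\]

A \emph{Fell bundle} is a Banach bundle $\rho:B\twoheadrightarrow\Gamma$ with a continuous associative bilinear product $B_\alpha\times B_\gamma\rightarrow B_{\alpha\gamma}$ and a continuous antilinear involution $B_\gamma\rightarrow B_{\gamma^{-1}}$ satisfying $(bc)^*=c^*b^*$, $\|bc\|\leq\|b\|\|c\|$, $\|b^*b\|=\|b\|^2$ and $b^*b\geq0$.

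We use the following standard facts.
\begin{enumerate}
\item[(F1)] Every element of a Banach bundle over a locally compact Hausdorff space is a value of a continuous section \cite[Appendix C]{FD}.
\item[(F2)] Suppose a vector space of sections of a family of Banach spaces over a topological space attains every value, and each of these sections has upper semicontinuous norm. Then there is a unique Banach bundle topology making them continuous. The $\varepsilon$-tubes around them over open sets form a basis \cite[Proposition 2.4]{BE}.
\item[(F3)] The reduced C*-algebra $\Cr(\rho)$ of a Fell bundle consists of continuous sections vanishing at infinity, and the convolution *-algebra $\Cc(\rho)$ of compactly supported ones is dense. We have $\|a\|_\infty\leq\|a\|$, with equality if $\supp(a)\subseteq\Gamma^0$. Restriction to $\Gamma^0$ is a faithful conditional expectation $\Phi$. See \cite[\S3]{K98} and, in this generality, \cite[\S7]{KM21}.
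\item[(F4)] Let $C_0(X)$ be a central C*-subalgebra of a C*-algebra $D$, containing an approximate unit of $D$. Let $I_x$ be the closed ideal of $D$ generated by the functions vanishing at $x$. For each $d\in D$, the map $x\mapsto\|d+I_x\|$ is upper semicontinuous with supremum $\|d\|$ \cite[Proposition C.10]{W}.
\end{enumerate}

\begin{dfn}
A Fell bundle is \emph{corical} if its set $B^\times$ of invertible elements is open and meets every fibre, and inversion is continuous on $B^\times$.
\end{dfn}

The identity $1_x$ of a unit fibre $B_x$ is understood to be non-zero. This convention is implicit in \cite{B21}, where $\|1_x\|=1$ is used, and is needed to exclude zero bundles.

\begin{prp}\label{Corical}
A Fell bundle with an invertible element in every fibre is corical if and only if $x\mapsto1_x$ is continuous on $\Gamma^0$.
\end{prp}

\begin{proof}
If the bundle is corical and $a$ is a continuous section through $1_x$, then $1_y=a(y)^{-1}a(y)$ is continuous for $y$ near $x$. Conversely, assume the identities vary continuously and let $b_i\rightarrow b\in B^\times$. Evaluating a continuous section through $b^{-1}$ at $\rho(b_i)^{-1}$ gives $c_i\rightarrow b^{-1}$ with $\|c_ib_i-1\|\rightarrow0$ and $\|b_ic_i-1\|\rightarrow0$. So $b_i$ is eventually invertible with inverse $(c_ib_i)^{-1}c_i$. Then $\|b_i^{-1}-c_i\|\rightarrow0$ and hence $b_i^{-1}\rightarrow b^{-1}$.
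\end{proof}

For corical $\rho$, let $\Sr(\rho)$ be the set of continuous sections that vanish at infinity and are supported on a slice. If such an $a$ is compactly supported then $\|a\|^2=\|a^*a\|_\infty=\|a\|_\infty^2$. Using cutoffs, we see that every $a\in\Sr(\rho)$ lies in $\Cr(\rho)$, has norm $\|a\|_\infty$, and multiplies other elements by convolution, with at most one non-zero term. The set $\Sr(\rho)$ is a closed *-subsemigroup, and it has dense span by partitions of unity. Put
\begin{align*}
\Dr(\rho)&=\{d\in\Sr(\rho):\supp(d)\subseteq\Gamma^0\},\\
\Zr(\rho)&=\{z\in\Dr(\rho):z(x)\in\mathbb{C}1_x\text{ for all }x\in\Gamma^0\},\\
\langle\rho\rangle_\mathsf{r}&=(\Cr(\rho),\Sr(\rho),\Zr(\rho),\Phi).
\end{align*}
By Proposition \ref{Corical} and \eqref{Conv}, we may identify $\Zr(\rho)$ with $C_0(\Gamma^0)$.

\section{Morphisms}

\begin{dfn}
A \emph{morphism} $(\beta,\phi)$ from a corical Fell bundle $\rho:B\twoheadrightarrow\Gamma$ to another $\rho':B'\twoheadrightarrow\Gamma'$ consists of the following.
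\begin{enumerate}
\item A proper continuous functor $\phi:\Delta\rightarrow\Gamma$ on an open subgroupoid $\Delta\subseteq\Gamma'$ which is \emph{star-bijective}, i.e. maps $\Delta\cap\src^{-1}\{x'\}$ bijectively onto $\src^{-1}\{\phi(x')\}$ for each $x'\in\Delta^0$.
\item Linear maps $\beta_{\gamma'}:B_{\phi(\gamma')}\rightarrow B'_{\gamma'}$, for $\gamma'\in\Delta$, which together preserve products, adjoints and identities, such that $(\gamma',b)\mapsto\beta_{\gamma'}(b)$ is continuous.
\end{enumerate}
\end{dfn}

These form a category $\mathbf{CFell}$, in which $(\beta,\phi)$ followed by $(\beta',\phi')$ has functor $\phi\circ\phi'$ and fibre maps $\beta'_{\gamma''}\circ\beta_{\phi'(\gamma'')}$.

\begin{lem}\label{Moments}
Let $A_0$ be a *-subalgebra of a C*-algebra, and let $\pi$ be a *-homomorphism from $A_0$ to a C*-algebra with a faithful conditional expectation $\Phi'$. If $\Phi'\circ\pi$ is contractive then so is $\pi$.
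\end{lem}

\begin{proof}
Let $b=\pi(a^*a)$ and $0<r<\|b\|$, and put $f(t)=\min(1,\max(0,t-r))$. Then $r^kf(b)\leq b^k$, so
\[r^k\|\Phi'(f(b))\|\leq\|\Phi'(\pi((a^*a)^k))\|\leq\|a\|^{2k}\]
for all $k\geq1$. As $\Phi'(f(b))\neq0$, taking $k$th roots yields $r\leq\|a\|^2$.
\end{proof}

\begin{prp}\label{Induced}
Every morphism $(\beta,\phi):\rho\rightarrow\rho'$ defines a *-homomorphism $\pi=\Ab(\beta,\phi):\Cr(\rho)\rightarrow\Cr(\rho')$ by
\begin{equation}\label{AbFormula}
\pi(a)(\gamma')=\begin{cases}\beta_{\gamma'}(a(\phi(\gamma')))&\text{if }\gamma'\in\Delta,\\0&\text{otherwise.}\end{cases}
\end{equation}
It intertwines the expectations and maps $\Sr(\rho)$ into $\Sr(\rho')$ and $\Zr(\rho)$ into $\Zr(\rho')$.
\end{prp}

\begin{proof}
For $a\in\Cc(\rho)$, the section $\pi(a)$ is continuous on the open set $\Delta$ and vanishes off a compact subset of it, so $\pi(a)\in\Cc(\rho')$. Star-bijectivity matches the terms of the convolution sums at $\gamma'$ and $\phi(\gamma')$, so $\pi$ is a *-homomorphism on $\Cc(\rho)$. It also implies that $\phi^{-1}[\Gamma^0]=\Delta^0$ and that preimages of slices are slices. The maps $\beta_{\gamma'}$ are *-homomorphisms over units, so all of them are contractive by the C*-identity. Hence $\|\Phi'(\pi(a))\|=\|\pi(\Phi(a))\|_\infty\leq\|a\|$, and Lemma \ref{Moments} extends $\pi$ to $\Cr(\rho)$. Formula \eqref{AbFormula} persists because evaluations are continuous, and the remaining claims can be read off from it.
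\end{proof}

\part{Structured C*-Algebras}

\section{Preliminaries}\label{StructPrelim}

The definitions in this section are those of \cite{B21}.

\begin{dfn}
A \emph{structured C*-algebra} $\langle A\rangle=(A,S,Z,\Phi)$ consists of a C*-algebra $A$, a conditional expectation $\Phi$ onto a C*-subalgebra, a closed *-subsemigroup $S=\mathbb{C}S$, and a C*-subalgebra $Z\subseteq S$ of the centre of $\Phi[A]$, such that $D=\Phi[S]$ is an ideal of $\Phi[A]$ and $\{s^*s:s\in S\}\subseteq D\subseteq S$.

A \emph{morphism} $\pi:\langle A\rangle\rightarrow\langle A'\rangle$ is a *-homomorphism with $\pi[S]\subseteq S'$, $\pi[Z]\subseteq Z'$ and $\Phi'\circ\pi=\pi\circ\Phi$.
\end{dfn}

For $a,b,t\in S$, \emph{domination} and \emph{compatibility} with witness $t$ are given by
\begin{align*}
a<_tb\quad&\Leftrightarrow\quad a=atb=bta,\quad at,ta\in D\quad\text{and}\quad bt,tb\in Z,\\
a\sim_tb\quad&\Leftrightarrow\quad a<t^*\quad\text{and}\quad bt,tb\in D.
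\end{align*}
Omitting the subscript means that some witness exists. Let $S^>_\Sigma$ denote the finite sums of dominated elements, and $S^\sim_\Sigma$ the finite sums $\sum a_i$ with $a_i\sim a_j$ for all $i,j$.

\begin{dfn}
We call $\langle A\rangle$ \emph{well-structured} if, for $a\in A$, $s,t\in S$ and $E\in\{Z,D\}$,
\begin{gather}
\tag{Normal}\label{Normal}\Phi(s^*as)=s^*\Phi(a)s,\\
\tag{Binormal}\label{Binormal}st\in Z\quad\Rightarrow\quad sZt\subseteq Z,\\
\tag{Bistable}\label{Bistable}st\in E\quad\Rightarrow\quad\Phi(s)t,\,s\Phi(t)\in E.
\end{gather}
It is \emph{sum-structured} if also $S\subseteq\cl(S^\sim_\Sigma)$ and $A=\cl(S^>_\Sigma)$. It is \emph{faithfully structured} if, in addition, $\Phi$ is faithful and $a\sim b$ implies $a+b\in S$. The last two classes define categories $\mathbf{SSC^*}\supseteq\mathbf{FSC^*}$.
\end{dfn}

Note that $D=S\cap\Phi[A]$ is a C*-algebra. Also $s^*Ds\subseteq D$ for $s\in S$, because $s^*d^*ds=(ds)^*(ds)$. We will work mainly with
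\[N=\{n\in S:n^*n,nn^*\in Z\}.\]
Under \eqref{Binormal} we have $n^*Zn\subseteq Z$ for $n\in N$, so $N$ is a *-semigroup containing $Z$. The following polar decomposition shows that $N$ is large enough.

\begin{lem}\label{Polar}
If $a<b$ then $a<_{n^*}n$ for some $n\in N\cap bD\cap Db$. In particular, $a\in nD$.
\end{lem}

\begin{proof}
Say $a<_tb$, and put $p=tb$ and $q=bt$. These elements of $Z$ satisfy $bp=qb$ and $ap=a=qa$. With $g(\lambda)=\max(0,2|\lambda|-1)$, the Fuglede-Putnam theorem gives
\[bg(p)=g(q)b\qquad\text{and}\qquad ag(p)=a=g(q)a.\]
Take a continuous real function $h$ on $[0,\infty)$ with $h(0)=0$ and $h(r)=r^{-1/2}$ whenever $4\|t\|^2r\geq1$, and let
\[n=b\,h(b^*b)g(p)=g(q)h(bb^*)\,b\in bD\cap Db.\]
Now $p$ commutes with $b^*b$ and $p^*p\leq\|t\|^2b^*b$, so $n^*n=g(p)^2$. Likewise $qq^*\leq\|t\|^2bb^*$ gives $nn^*=g(q)^2$. Thus $n\in N$ and $an^*n=a=nn^*a$. Finally $b^*a=(b^*b)(ta)$ and $ab^*=(at)(bb^*)$ lie in $D$, and hence so do $n^*a$ and $an^*$.
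\end{proof}

So in a sum-structured C*-algebra, $ND$ has dense span. Consequently $D=\Phi[A]$ and $Z$ contains an approximate unit of $A$.

\section{Domination and Compatibility}\label{DomSection}

\begin{center}
\textbf{In this section $\rho:B\twoheadrightarrow\Gamma$ is corical and $(A,S,Z,\Phi)=\langle\rho\rangle_\mathsf{r}$.}
\end{center}
By \S\ref{FellPrelim}, this is a structured C*-algebra with $D=\Dr(\rho)$. Each $b\in S$ has an associated open slice
\[\Gamma_b=\{\gamma\in\Gamma:b(\gamma)\in B^\times\}.\]

\begin{prp}\label{Supports}
For $a,b\in S$,
\begin{align}
\label{Dom}a<b\quad&\Leftrightarrow\quad\supp(a)\Subset\Gamma_b,\\
\label{Comp}a\sim b\quad&\Rightarrow\quad\supp(a)\cup\supp(b)\text{ is a slice}.
\end{align}
In \eqref{Dom}, the witness can be taken in $Db^*$.
\end{prp}

\begin{proof}
Say $a<_tb$. Each point of the compact set $K=\{x:tb(x)=1\}$ is the source of some $\gamma$ with $t(\gamma^{-1})b(\gamma)=1$. Then $b(\gamma)t(\gamma^{-1})=bt(\rng(\gamma))$ is a non-zero idempotent scalar, so $\gamma\in\Gamma_b$. As $a=b(ta)=a(tb)$, the support of $a$ lies in $\supp(b)\cap\src^{-1}[K]$. This is a subset of $\Gamma_b$ homeomorphic to $K$.

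Conversely, if $\supp(a)\Subset\Gamma_b$, take $z\in C_c(\src[\Gamma_b])$ equal to $1$ on $\src[\supp(a)]$. Define $d\in D$ by $d(x)=z(x)(b^*b)(x)^{-1}$ on $\src[\Gamma_b]$ and $0$ elsewhere. Then $t=db^*$ satisfies $t(\gamma^{-1})=z(\src(\gamma))b(\gamma)^{-1}$ for $\gamma\in\Gamma_b$ and vanishes elsewhere, so $a<_tb$.

Now say $a\sim_tb$, $\alpha\in\supp(a)$ and $\gamma\in\supp(b)$. By \eqref{Dom}, $t(\alpha^{-1})$ is invertible. If $\rng(\alpha)=\rng(\gamma)$ then $tb(\alpha^{-1}\gamma)=t(\alpha^{-1})b(\gamma)\neq0$, so $\alpha=\gamma$ because $tb\in D$. For equal sources use $bt$ instead.
\end{proof}

The values of any $n\in N$ are scalar multiples of unitaries. So for $m,n\in N$,
\[\Gamma_n=\supp(n),\qquad\Gamma_m\Gamma_n=\Gamma_{mn}\qquad\text{and}\qquad\Gamma_n^{-1}=\Gamma_{n^*}.\]
These sets form a basis. Indeed, given $\gamma$ in an open slice $O$, (F1) and cutoffs provide $a<b$ with $a(\gamma)\neq0$ and $\supp(b)\subseteq O$. Lemma \ref{Polar} then gives $n\in N$ with $\gamma\in\Gamma_n\subseteq O$.

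\begin{lem}\label{Decomposition}
Let $M\subseteq N$ be such that $(\Gamma_n)_{n\in M}$ is a basis. Then every $a\in S$ is a limit of sums $a_1+\dots+a_k$ where $a_i<n_i\in M$ and $\bigcup_i\Gamma_{n_i}$ is a slice.
\end{lem}

\begin{proof}
For $\varepsilon>0$, the set $K=\{\gamma:\|a(\gamma)\|\geq\varepsilon\}$ is a compact slice. The pairs of distinct arrows with a common source or range form a closed subset of $\Gamma\times\Gamma$, as $\src$ and $\rng$ are continuous and locally injective. This subset misses $K\times K$, so by compactness it misses $O\times O$ for some open $O\supseteq K$, i.e. $O$ is a slice.

Cover $K$ by $\Gamma_{n_1},\dots,\Gamma_{n_k}\subseteq O$ with $n_i\in M$. Take non-negative $f_i\in C_c(\Gamma_{n_i})$ whose sum is at most $1$ and equals $1$ on $K$. The pointwise products $a_i=f_ia$ satisfy $a_i<n_i$ by \eqref{Dom}. Moreover $a-\sum a_i$ is supported on the slice $\supp(a)$, so its norm is at most $\varepsilon$.
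\end{proof}

In particular, $S$ is the closure of the continuous sections supported in compact slices, which is how $\Sr(\rho)$ is defined in \cite{B21}.

\begin{cor}\label{AbFunctor}
$\langle\rho\rangle_\mathsf{r}$ is faithfully structured. Thus $\rho\mapsto\langle\rho\rangle_\mathsf{r}$ and \eqref{AbFormula} define a functor $\Ab:\mathbf{CFell}\rightarrow\mathbf{FSC^*}$.
\end{cor}

\begin{proof}
For $s,t\in S$ and $z\in Z$, the values of $szt$, $\Phi(s)t$ and $s\Phi(t)$ at $\gamma$ are scalar multiples of $st(\gamma)$. This gives \eqref{Binormal} and \eqref{Bistable}. The only possible term of $s^*as(\gamma)$ is $s(\alpha)^*a(\alpha\gamma\delta^{-1})s(\delta)$ with $\alpha,\delta\in\supp(s)$. Here $\alpha\gamma\delta^{-1}$ is a unit exactly when $\gamma$ is, which gives \eqref{Normal}.

In Lemma \ref{Decomposition} we have $a_i\sim_{n_i^*}a_j$, so $S\subseteq\cl(S^\sim_\Sigma)$. As $S$ has dense span, $A=\cl(S^>_\Sigma)$. Compatible sums lie in $S$ by \eqref{Comp}, and $\Phi$ is faithful by (F3). Finally, \eqref{AbFormula} gives morphisms by Proposition \ref{Induced}, and it visibly respects composition and identities.
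\end{proof}

\section{The Weyl Bundle}\label{BundleSection}

\begin{center}
\textbf{In this section and the next, $\langle A\rangle=(A,S,Z,\Phi)$ is sum-structured.}
\end{center}
Write $Z=C_0(X)$. For $x\in X$, the positive contractions $z\in Z$ with $z(x)=1$ decrease to the support projection $p_x\in A^{**}$ of $x$. These projections are non-zero, mutually orthogonal and commute with $D$, and $zp_x=z(x)p_x$ for all $z\in Z$.

The *-homomorphism $d\mapsto dp_x$ on $D$ kills the ideal $I_x$ of (F4). Conversely, if $dp_x=0$ then $d$ is the weak limit of $d-dz\in I_x$ along the above net, so $d\in I_x$. Hence $Dp_x\cong D/I_x$, and
\begin{equation}\label{Usc}
x\mapsto\|dp_x\|\text{ is upper semicontinuous with supremum }\|d\|.
\end{equation}

For $n\in N$, let
\[X_n=\{x\in X:n^*n(x)\neq0\}\qquad\text{and}\qquad A_n=\cl(nD)\subseteq S.\]
For $d\in D$ and $k\geq1$ we have $d(nn^*)^kn=n(n^*n)^{k-1}(n^*dn)\in nD$. As $n$ is in the closed span of the $(nn^*)^kn$, it follows that $Dn\subseteq A_n$. By symmetry $A_n=\cl(Dn)$, and so
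\begin{equation}\label{Grading}
n\in A_n,\qquad A_mA_n\subseteq A_{mn}\qquad\text{and}\qquad A_n^*=A_{n^*}.
\end{equation}

\begin{lem}\label{Move}
If $n\in N$ and $x\in X_n$, there is $y\in X_{n^*}$ with $ap_x=p_ya$ for all $a\in A_n$.
\end{lem}

\begin{proof}
Rescale $n$ so that $n^*n(x)=1$. For $z\in Z$,
\[znp_x=znn^*np_x=n(n^*zn)p_x=(n^*zn)(x)\,np_x.\]
As $np_x\neq0$, the map $z\mapsto(n^*zn)(x)$ is a character $y$, with $nn^*(y)=1$ and $np_x=p_ynp_x$. The same argument for $n^*$ and $y$ gives $p_yn=p_ynp_{x'}$ for some $x'$. Since $p_ynp_x\neq0$, we must have $x'=x$. Thus $np_x=p_yn$, and this extends to $A_n$ because $p_x$ commutes with $D$.
\end{proof}

For $x\in X_n$, left multiplication by $n$ scales the norm of $Dp_x$ by $\sqrt{n^*n(x)}$. So we have non-zero closed subspaces
\[[n,x]=nDp_x=A_np_x\subseteq A^{**}.\]
Let $\Gamma_n=\{[n,x]:x\in X_n\}$ and $\Gamma=\bigcup_{n\in N}\Gamma_n$. With $y$ as in Lemma \ref{Move}, \eqref{Grading} shows that elementwise adjoints and products are given by
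\[[n,x]^*=[n^*,y]\qquad\text{and}\qquad[m,y'][n,x]=\begin{cases}[mn,x]&\text{if }y'=y,\\\{0\}&\text{otherwise.}\end{cases}\]
In the first case $x\in X_{mn}$, since $m^*mnp_x=m^*m(y)np_x\neq0$. Thus $\Gamma$ is a groupoid under non-zero products. Its units are the algebras $Dp_x$, which we identify with the points $x\in X$, and $[n,x]$ has source $x$ and range $y$. Moreover
\[\Gamma_m\Gamma_n=\Gamma_{mn},\qquad\Gamma_n^{-1}=\Gamma_{n^*}\qquad\text{and}\qquad\Gamma_z=X_z\ \text{ for }z\in Z.\]
In particular each $\Gamma_n$ is a slice, and
\begin{equation}\label{Meet}
[n,x]\in\Gamma_m\quad\Leftrightarrow\quad x\in\Gamma_{n^*m}.
\end{equation}

The expectation enters through the following dichotomy.

\begin{lem}\label{Dichotomy}
For $n\in N$ and $x\in X$, we have $e_n:=\Phi(n)^*\Phi(n)\in Z$ and
\[\Phi(n)p_x=\begin{cases}np_x&\text{if }x\in\Gamma_n,\\0&\text{otherwise.}\end{cases}\]
\end{lem}

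\begin{proof}
By \eqref{Bistable}, $n^*\Phi(n)\in Z$, and applying $\Phi$ shows that it equals $e_n$. Then $ne_n=nn^*\Phi(n)\in D$, so
\[ne_n=\Phi(ne_n)=\Phi(n)e_n.\]
If $\Phi(n)p_x\neq0$ then $e_n(x)\neq0$, so $np_x=\Phi(n)p_x$ is a non-zero element of $Dp_x$. As $n^*n,nn^*\in Z$, it is a multiple of a unitary of $Dp_x$. Thus $[n,x]=Dp_x$, i.e. $x\in\Gamma_n$. Conversely, if $x\in\Gamma_n$ then $np_x=dp_x$ for some $d\in D$. Applying the $D^{**}$-bimodule map $\Phi^{**}$ yields $\Phi(n)p_x=dp_x=np_x$.
\end{proof}

\begin{prp}
The sets $\Gamma_n$ are a basis for a topology making $\Gamma$ a locally compact Hausdorff \'etale groupoid with unit space $X$.
\end{prp}

\begin{proof}
By Lemma \ref{Dichotomy}, $e_n$ equals $n^*n$ on $\Gamma_n\cap X$ and vanishes elsewhere. Together with \eqref{Meet}, this gives
\[\Gamma_m\cap\Gamma_n=\Gamma_{ne_{n^*m}},\qquad\Gamma_n\cap X=X_{e_n}\qquad\text{and}\qquad\Gamma_n\setminus X=\Gamma_{n(n^*n-e_n)}.\]
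So the $\Gamma_n$ form a basis, and $X$ is a clopen subspace with its original topology. Inversion permutes the basis. Multiplication is continuous, for if $\alpha\gamma\in\Gamma_m$ and $\gamma\in\Gamma_n$ then $\alpha\in\Gamma_{mn^*}$ and $\Gamma_{mn^*}\Gamma_n\subseteq\Gamma_m$. As $\src[\Gamma_n]=X_n$, the source map is open, so $\Gamma$ is \'etale and locally homeomorphic to $X$. Finally, two limits $\alpha,\gamma$ of one net have the same range, and $\alpha^{-1}\gamma$ is a limit of units, so $\alpha=\gamma$.
\end{proof}

The \emph{Weyl bundle} $\mathsf{p}=\mathsf{p}_{\langle A\rangle}:B\twoheadrightarrow\Gamma$ is the disjoint union of the subspaces $\gamma\in\Gamma$. So $B_\gamma=\gamma$, with the norm, product and involution of $A^{**}$. For $a\in A$, define a section $\widehat{a}$ by
\begin{equation}\label{Hat}
\widehat{a}([n,x])=\frac{n\Phi(n^*a)p_x}{n^*n(x)}.
\end{equation}
To see that this depends only on $\gamma=[n,x]$, first take $a=md\in ND$. By \eqref{Meet} and Lemma \ref{Dichotomy}, $\Phi(n^*a)p_x$ equals $n^*ap_x$ if $\gamma\in\Gamma_m$ and $0$ otherwise. In the first case $ap_x\in nDp_x$, so $nn^*ap_x=n^*n(x)ap_x$. Hence, for $a\in mD$ and then for all $a\in A_m$,
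\begin{equation}\label{Monomial}
\widehat{a}(\gamma)=\begin{cases}ap_{\src(\gamma)}&\text{if }\gamma\in\Gamma_m,\\0&\text{otherwise.}\end{cases}
\end{equation}
This does not involve $n$. As \eqref{Hat} is bounded and linear in $a$, and $ND$ has dense span, $\widehat{a}$ is well-defined for all $a\in A$. For $a\in A_m$, $b\in A_n$ and composable $\alpha\in\Gamma_m$, $\gamma\in\Gamma_n$, \eqref{Monomial} and Lemma \ref{Move} give
\begin{equation}\label{Mult}
\widehat{a}(\alpha)\widehat{b}(\gamma)=\widehat{ab}(\alpha\gamma)\qquad\text{and}\qquad\widehat{b}(\gamma)^*=\widehat{b^*}(\gamma^{-1}).
\end{equation}

\begin{thm}
There is a unique topology making $\mathsf{p}$ a Banach bundle with every $\widehat{a}$ continuous. With this topology, $\mathsf{p}$ is a corical Fell bundle.
\end{thm}

\begin{proof}
The sections $\widehat{a}$ attain every value, by \eqref{Monomial}. Their norms
\[\|\widehat{a}([n,x])\|=\|\Phi(n^*a)p_x\|/\sqrt{n^*n(x)}\]
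are upper semicontinuous by \eqref{Usc}, so (F2) applies. The algebraic, norm and positivity axioms hold because they hold in $A^{**}$.

For continuity of the product, take composable $u_i\rightarrow\widehat{a}(\alpha)$ and $v_i\rightarrow\widehat{b}(\gamma)$ with $a,b,\alpha,\gamma$ as in \eqref{Mult}. Their base points $\alpha_i$ and $\gamma_i$ eventually lie in $\Gamma_m$ and $\Gamma_n$. By \eqref{Conv} and \eqref{Mult}, $\|u_iv_i-\widehat{ab}(\alpha_i\gamma_i)\|\rightarrow0$, so $u_iv_i\rightarrow\widehat{ab}(\alpha\gamma)$. Likewise $\|v_i^*-\widehat{b^*}(\gamma_i^{-1})\|\rightarrow0$, so the involution is continuous.

The fibre $[n,x]$ contains the invertible element $np_x$. Also $1_x=p_x=\widehat{z}(x)$ wherever $z\in Z$ equals $1$, so $\mathsf{p}$ is corical by Proposition \ref{Corical}.
\end{proof}

\section{The Weyl Representation}\label{RepSection}

\begin{thm}\label{Rep}
The map $\omega(a)=\widehat{a}$ is a morphism $\langle A\rangle\rightarrow\langle\mathsf{p}\rangle_\mathsf{r}$ with $\omega[A]=\Cr(\mathsf{p})$ and kernel $\{a:\Phi(a^*a)=0\}$. It maps $D$ and $Z$ isomorphically onto $\Dr(\mathsf{p})$ and $\Zr(\mathsf{p})$.
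\end{thm}

\begin{proof}
For $n\in N$ and $d\in D$, the section $\widehat{nd}$ is supported in $\Gamma_n$. It vanishes at infinity because $\|ndp_x\|\leq\|d\|\sqrt{n^*n(x)}$. Taking uniform limits in \eqref{Monomial}, we get $\omega[A_n]\subseteq\Sr(\mathsf{p})$. By \eqref{Grading} and \eqref{Mult}, $\omega$ is a *-homomorphism on the dense *-subalgebra $\sum_nA_n$. On units, \eqref{Hat} reads
\[\widehat{a}(x)=\Phi(a)p_x.\]
So Lemma \ref{Moments} extends this *-homomorphism to $A$. The extension is $\omega$, since both are continuous when evaluated at any arrow.

As $D=\cl(\bigcup_{z\in Z}A_z)$, each $\widehat{d}$ with $d\in D$ vanishes off $X$. Thus $\omega$ intertwines the expectations, maps $Z$ onto $\Zr(\mathsf{p})$ and, by \eqref{Usc}, is isometric on $D$. Faithfulness of the expectation on $\Cr(\mathsf{p})$ now identifies the kernel. Moreover $\omega[D]$ is a closed $C_0(X)$-submodule of $\Dr(\mathsf{p})$ attaining every value over $X$, so it equals $\Dr(\mathsf{p})$ by partitions of unity.

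By \eqref{Monomial}, $\Gamma_{\widehat{n}}=\Gamma_n$, so Lemma \ref{Decomposition} applies with $M=\omega[N]$. Its summands lie in $\widehat{n}_i\Dr(\mathsf{p})=\omega[n_iD]$. Hence the range of $\omega$ is dense, and so equals $\Cr(\mathsf{p})$.

It remains to show $\omega[S]\subseteq\Sr(\mathsf{p})$. Let $a\sim_tb$ with $b$ dominated. By Lemma \ref{Polar}, $a,b\in ND$ and $a<_{n^*}n$ for some $n\in N\cap t^*D\cap Dt^*$. Then $n^*b\in Dtb\subseteq D$ and $bn^*\in btD\subseteq D$. As $\widehat{a},\widehat{b},\widehat{n}\in\Sr(\mathsf{p})$, it follows that $\widehat{a}\sim\widehat{b}$, so $\supp(\widehat{a})\cup\supp(\widehat{b})$ is a slice by \eqref{Comp}. A union is a slice whenever its pairwise unions are. So $\omega$ maps $S^\sim_\Sigma$, and hence $S\subseteq\cl(S^\sim_\Sigma)$, into $\Sr(\mathsf{p})$.
\end{proof}

\begin{prp}\label{Factor}
If $\langle A'\rangle$ is faithfully structured, every morphism $\pi:\langle A\rangle\rightarrow\langle A'\rangle$ equals $\sigma\circ\omega$ for a unique morphism $\sigma:\langle\mathsf{p}\rangle_\mathsf{r}\rightarrow\langle A'\rangle$.
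\end{prp}

\begin{proof}
If $\Phi(a^*a)=0$ then $\Phi'(\pi(a)^*\pi(a))=0$ and so $\pi(a)=0$. By Theorem \ref{Rep}, $\pi=\sigma\circ\omega$ for a unique *-homomorphism $\sigma$. It intertwines the expectations and maps $\Zr(\mathsf{p})$, $\Dr(\mathsf{p})$ and $\omega[S]$ into $Z'$, $D'$ and $S'$ respectively.

As $S'$ is closed, it suffices to show that $\sigma(a_1+\dots+a_k)\in S'$ for the sums of Lemma \ref{Decomposition} with $M=\omega[N]$. Here $a_i\in\omega[n_iD]$, and by Proposition \ref{Supports} the relation $a_i<\widehat{n}_i$ has a witness in $\omega[Dn_i^*]$. Hence $\sigma(a_i)<\pi(n_i)$ in $S'$. Let $c=a_1+\dots+a_{i-1}$ and assume inductively that $\sigma(c)\in S'$. Since $c$ and $\widehat{n}_i$ are supported in a common slice, $\widehat{n}_i^*c$ and $c\widehat{n}_i^*$ lie in $\Dr(\mathsf{p})$. So $\sigma(a_i)\sim\sigma(c)$ with witness $\pi(n_i)^*$, and therefore $\sigma(c+a_i)\in S'$.
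\end{proof}

\section{Categorical Duality}

One step remains, which is to recover bundle morphisms from algebra morphisms.

\begin{thm}\label{Full}
The functor $\Ab$ is full and faithful.
\end{thm}

\begin{proof}
Take corical $\rho:B\twoheadrightarrow\Gamma$ and $\rho':B'\twoheadrightarrow\Gamma'$, and a morphism $\pi$ from $\langle\rho\rangle_\mathsf{r}=(A,S,Z,\Phi)$ to $\langle\rho'\rangle_\mathsf{r}$. Note that $\pi[N]\subseteq N'$.

\emph{Uniqueness.} If $\pi=\Ab(\beta,\phi)$ then, as $\beta$ preserves invertibility,
\begin{equation}\label{Preimage}
\phi^{-1}[\Gamma_n]=\Gamma'_{\pi(n)}\qquad\text{for all }n\in N.
\end{equation}
This determines $\phi$ and its domain. Then \eqref{AbFormula} and (F1) determine $\beta$.

\emph{Construction of $\phi$.} Let $\Delta=\bigcup_{n\in N}\Gamma'_{\pi(n)}$, an open subgroupoid of $\Gamma'$. As $ND$ has dense span, every $\pi(a)$ vanishes off $\Delta$. By Gelfand duality, there is a proper continuous map $\psi$ from an open subset of $\Gamma'^0$ to $\Gamma^0$ such that $\pi(z)$ is $z\circ\psi$ extended by zero, for all $z\in Z$. Taking $z=n^*n$ gives
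\begin{equation}\label{Sources}
\src[\Gamma'_{\pi(n)}]=\psi^{-1}[\src[\Gamma_n]].
\end{equation}
Given $\gamma'\in\Gamma'_{\pi(n)}$ with source $x'$, let $\gamma$ be the arrow of $\Gamma_n$ with source $x=\psi(x')$. We claim that
\begin{equation}\label{Bound}
\|\pi(a)(\gamma')\|\leq\|a(\gamma)\|\qquad\text{for all }a\in A.
\end{equation}
Rescale $n$ so that $n^*n(x)=1$, making $n(\gamma)$ and $\pi(n)(\gamma')$ unitary. For any $z\in Z$ with $z(x)=1$,
\[\|\pi(a)(\gamma')\|=\|\pi(n^*a)(x')\|=\|\pi(\Phi(n^*a)z)(x')\|\leq\|\Phi(n^*a)z\|.\]
By upper semicontinuity, the infimum over $z$ is $\|n^*a(x)\|=\|a(\gamma)\|$, proving \eqref{Bound}.

For $m\in N$, \eqref{Bound} shows that $\gamma'\in\Gamma'_{\pi(m)}$ implies $\gamma\in\Gamma_m$. Conversely, if $\gamma\in\Gamma_m$ then $n(\gamma)=md(\gamma)$ for some $d\in D$. Applying \eqref{Bound} to $n-md$ gives $\pi(m)(\gamma')\pi(d)(x')=\pi(n)(\gamma')\neq0$, so $\gamma'\in\Gamma'_{\pi(m)}$. Thus $\phi(\gamma')=\gamma$ is independent of $n$ and satisfies \eqref{Preimage}. In particular, $\phi$ is continuous.

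\emph{Properties of $\phi$.} Take composable $\alpha',\gamma'\in\Delta$. By \eqref{Preimage}, $\phi(\alpha'\gamma')\in\Gamma_{mn}=\Gamma_m\Gamma_n$ for all basic neighbourhoods $\Gamma_m$ of $\phi(\alpha')$ and $\Gamma_n$ of $\phi(\gamma')$. As $\Gamma$ is Hausdorff, shrinking these shows that $\phi(\alpha')\phi(\gamma')$ is defined and equals $\phi(\alpha'\gamma')$. So $\phi$ is a functor, and it agrees with $\psi$ on units.

If $\gamma\in\Gamma_n$ has source $\psi(x')$, then $\Gamma'_{\pi(n)}$ contains exactly one arrow with source $x'$, by \eqref{Sources}. This arrow maps to $\gamma$, and by \eqref{Preimage} no other arrow with source $x'$ does. So $\phi$ is star-bijective. It follows that, for compact $K\subseteq\Gamma_n$, the source map takes $\phi^{-1}[K]$ homeomorphically onto the compact set $\psi^{-1}[\src[K]]$. Every compact subset of $\Gamma$ is a finite union of such $K$, so $\phi$ is proper.

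\emph{Construction of $\beta$.} By (F1) and \eqref{Bound}, we have well-defined linear contractions
\[\beta_{\gamma'}(a(\phi(\gamma')))=\pi(a)(\gamma').\]
They preserve adjoints, and taking $a\in Z$ shows that they preserve identities. For products, let $\alpha',\gamma'\in\Delta$ be composable with images $\alpha,\gamma$, and say $\alpha\in\Gamma_m$. Every element of $B_\alpha$ is $a(\alpha)$ for some $a\in mD$. For any $b\in A$ we then have $ab(\alpha\gamma)=a(\alpha)b(\gamma)$ and $\pi(ab)(\alpha'\gamma')=\pi(a)(\alpha')\pi(b)(\gamma')$, as required.

Lastly, if $(\gamma'_i,b_i)\rightarrow(\gamma',a(\phi(\gamma')))$ with $b_i\in B_{\phi(\gamma_i')}$, then
\[\|\beta_{\gamma_i'}(b_i)-\pi(a)(\gamma_i')\|\leq\|b_i-a(\phi(\gamma_i'))\|\rightarrow0.\]
So $\beta$ is continuous by \eqref{Conv}, and $\pi=\Ab(\beta,\phi)$ by construction.
\end{proof}

\begin{thm}[Bice]\label{Main}
The functor $\Ab:\mathbf{CFell}\rightarrow\mathbf{SSC^*}$ has a left adjoint $\Spec$ taking each $\langle A\rangle$ to its Weyl bundle. The unit is the Weyl representation $\omega$ and the counit $\iota$ is a natural isomorphism. The adjunction restricts to an equivalence between $\mathbf{FSC^*}$ and $\mathbf{CFell}$.
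\end{thm}

\begin{proof}
By Corollary \ref{AbFunctor}, Proposition \ref{Factor} and Theorem \ref{Full}, every morphism $\langle A\rangle\rightarrow\langle\rho\rangle_\mathsf{r}$ equals $\Ab(\beta,\phi)\circ\omega$ for exactly one $(\beta,\phi):\mathsf{p}_{\langle A\rangle}\rightarrow\rho$. Such a family of universal arrows is the unit of a unique adjunction \cite[IV.1, Theorem 2]{M}. The counit is invertible because the right adjoint is full and faithful \cite[IV.3, Theorem 1]{M}.

If $\langle A\rangle$ is faithfully structured, Proposition \ref{Factor} applied to the identity gives a morphism $\sigma$ with $\sigma\circ\omega=\mathrm{id}_A$. As $\omega$ is surjective, it is an isomorphism with inverse $\sigma$. Since $\Ab$ takes values in $\mathbf{FSC^*}$, the equivalence follows.
\end{proof}

\section{Ultrafilters}\label{UltraSection}

In \cite{B21}, the adjunction is given by explicit formulas, which we now recover. Let $\langle A\rangle$ be sum-structured. For $T\subseteq S$, let $T^<$ be the set of elements dominating some member of $T$. A \emph{filter} is a non-empty $U\subseteq S$ such that $a,b\in U$ exactly when some $c\in U$ satisfies $c<a,b$. An \emph{ultrafilter} is a maximal proper filter.

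The base of the bundle in \cite{B21} is the set of ultrafilters, with basic open sets $\{U:b\in U\}$ and product $(UV)^<$, defined when $0\notin UV$. The fibre over $U$ consists of the classes $[a,U]$ of elements $a\in A$ under the seminorm
\[\|a\|_U=\inf\{\|\Phi(at)b\|:u<_tb\text{ for some }u\in U\}.\]
Operations are performed on representatives, which for products must be dominated by members of the respective ultrafilters. The topology is generated by tubes around the sections $U\mapsto[a,U]$.

Returning to our Weyl bundle, put $U_\gamma=\{b\in S:\widehat{b}(\gamma)\in B^\times\}$.

\begin{prp}
The maps $\gamma\mapsto U_\gamma$ and $\widehat{a}(\gamma)\mapsto[a,U_\gamma]$ identify $\mathsf{p}_{\langle A\rangle}$ with the ultrafilter bundle. Under this identification:
\begin{enumerate}
\item $\omega(a)$ is the section $U\mapsto[a,U]$.
\item $\Spec(\pi)$ consists of $U'\mapsto U=\pi^{-1}[U']^<$, defined when $\pi^{-1}[U']\neq\emptyset$, and $[a,U]\mapsto[\pi(a),U']$. Here preimages are taken in $S$.
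\item For $\langle A\rangle=\langle\rho\rangle_\mathsf{r}$, the counit consists of $\gamma\mapsto S_\gamma=\{b\in S:\gamma\in\Gamma_b\}$ and $[a,S_\gamma]\mapsto a(\gamma)$.
\end{enumerate}
\end{prp}

\begin{proof}
\emph{Domination.} We first show that, for $a,b\in S$,
\begin{equation}\label{Reflect}
a<b\quad\Leftrightarrow\quad\supp(\widehat{a})\Subset\Gamma_{\widehat{b}}.
\end{equation}
The forward implication is \eqref{Dom}. As $\omega$ is injective on $D$, any $c\in\ker\omega$ with $c^*c\in D$ or $cc^*\in D$ is zero. If $s\in S$ and $\widehat{s}\in\Dr(\mathsf{p})$, this applies to $c=s-\Phi(s)$ by \eqref{Bistable}, so $s\in D$. Now the right side of \eqref{Reflect} gives $t\in Db^*$ with $\widehat{a}<_{\widehat{t}}\widehat{b}$, by Proposition \ref{Supports}. Hence $at,ta\in D$ and $bt,tb\in Z$. Taking $c=a-atb$ and $c=a-bta$ then shows that $a<_tb$.

\emph{The groupoid.} By \eqref{Reflect} and local compactness, each $U_\gamma$ is a proper filter. None contains another, as the $\Gamma_n$ are a basis of a Hausdorff space. Any proper filter $U$ omits $0$, since $0<b$ for all $b\in S$. So the sets $\cl(\supp(\widehat{a}))$ with $a\in U$ are non-empty, down-directed and eventually compact. They have a common point $\gamma$, and $U\subseteq U_\gamma$ by \eqref{Reflect}. Thus $\gamma\mapsto U_\gamma$ is a bijection onto the ultrafilters, carrying the basis $(\Gamma_{\widehat{b}})_{b\in S}$ to theirs.

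If $\alpha\gamma$ is defined then $U_\alpha U_\gamma\subseteq U_{\alpha\gamma}$, and any $c\in U_{\alpha\gamma}$ dominates $mn$ for small enough $\Gamma_m\ni\alpha$ and $\Gamma_n\ni\gamma$. So $(U_\alpha U_\gamma)^<=U_{\alpha\gamma}$. If $\alpha\gamma$ is undefined, small enough neighbourhoods give $mn=0$.

\emph{The fibres.} If $U_\gamma\ni u<_tb$ then $\widehat{t}(\gamma^{-1})\widehat{b}(\gamma)=1$, so $\omega(\Phi(at)b)$ takes the value $\widehat{a}(\gamma)$ at $\gamma$. Hence $\|\widehat{a}(\gamma)\|\leq\|a\|_{U_\gamma}$. Conversely, take a contraction $n\in N$ with $\gamma\in\Gamma_n$ and $n^*n=1$ near $\src(\gamma)$. Then $U_\gamma\ni nz<_{n^*}n$ for suitable $z\in Z$, and
\[\|\Phi(an^*)n\|=\sup_{\alpha\in\Gamma_n}n^*n(\src(\alpha))\|\widehat{a}(\alpha)\|\leq\sup_{\alpha\in\Gamma_n}\|\widehat{a}(\alpha)\|.\]
Shrinking $\Gamma_n$ and using upper semicontinuity, we get $\|a\|_{U_\gamma}=\|\widehat{a}(\gamma)\|$. This identifies the fibres, their involutions and, by (F2), the topologies. The products agree too: if $a$ is dominated by a member of $U_\alpha$ then $\widehat{a}$ is supported in a slice containing $\alpha$, so $\widehat{ab}(\alpha\gamma)=\widehat{a}(\alpha)\widehat{b}(\gamma)$. Statement (1) is now immediate.

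\emph{Morphisms.} By definition, $\Spec(\pi)=(\beta,\phi)$ satisfies $\omega'\circ\pi=\Ab(\beta,\phi)\circ\omega$. So $\pi^{-1}[U_{\gamma'}]$ is empty for $\gamma'$ outside the domain of $\phi$. If $\phi(\gamma')=\gamma$ then $\beta_{\gamma'}(\widehat{a}(\gamma))=\widehat{\pi(a)}(\gamma')$, so
\[U_\gamma\subseteq\pi^{-1}[U_{\gamma'}]\subseteq\{a\in S:\widehat{a}(\gamma)\neq0\}.\]
By \eqref{Reflect}, $\pi^{-1}[U_{\gamma'}]^<=U_\gamma$, proving (2). Finally, the counit is an isomorphism $(\beta,\phi)$ with $\Ab(\beta,\phi)\circ\omega=\mathrm{id}$, i.e. $\beta_\gamma(\widehat{a}(\phi(\gamma)))=a(\gamma)$. Hence $U_{\phi(\gamma)}=S_\gamma$, proving (3).
\end{proof}

\section*{Concluding Remarks}

The proof shows what each axiom is for. Binormality makes $N$ act on $X$, and bistability of $Z$ gives the dichotomy of Lemma \ref{Dichotomy}, and with it the Hausdorff topology. Density of $S^>_\Sigma$ makes the Weyl representation well-defined. The inclusion $S\subseteq\cl(S^\sim_\Sigma)$ sends $S$ into the slice-supported sections, while closure under compatible sums ensures that all of them are reached.

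Condition \eqref{Normal} was never used in \S\ref{BundleSection} or \S\ref{RepSection}, and it is in fact redundant in the definition of a sum-structured C*-algebra. Indeed, $\Phi(s^*as)-s^*\Phi(a)s$ lies in $D$ and is killed by $\omega$, by Corollary \ref{AbFunctor} and Theorem \ref{Rep}. As $\omega$ is injective on $D$, it must be zero.

\end{document}
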